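# The Abelian Sandpile Model on Random Planar Maps

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the abelian sandpile on infinite random planar maps weighted by their number of recurrent configurations, with unrestricted degrees or with any fixed degree $d\geq 3$. We prove that avalanches in the stationary state are almost surely finite. The probability of at least $n$ topplings lies between $c\,n^{-1/2}$ and $C/\log n$, and the last wave has tail exponent exactly $1/2$.

## 1 Introduction

The sandpile of Bak, Tang and Wiesenfeld [BTW] responds to a single added grain by avalanches of all sizes. On an infinite graph the first question is whether these avalanches stop at all. Without a positive answer there are no addition operators and no avalanche size distribution to study.

On transient graphs, Dhar's formula [Dh] bounds the mean number of topplings at a site by the Green's function. Finiteness is known on the Bethe lattice [MRS] and on $\mathbb Z^d$ for $d\geq3$ [JR], and the exponents are known for $d\geq 5$ [Hu]. On recurrent graphs Dhar's bound is infinite, and the answer depends on the graph. Avalanches are infinite on the comb [KSU]. For $\mathbb Z^2$ the question, raised in [AJ], was settled only recently by Bou-Rabee [BR], who showed that distance $r$ is reached with probability at most $C(\log r)^{-a}$ for some $a>0$.

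Here we answer the question for random two-dimensional geometry. Choose uniformly a pair made of a planar map and a recurrent configuration on it. The map is then weighted by its number of spanning trees. Sun and Wilson [SW] studied the total amount of sand in this ensemble, but we know of no earlier result on its avalanches. We show that they are finite on the local limit, which is recurrent, and that their size is tight on the finite maps.

We use two ideas of [BR]. First, a wave is repeated by the next one at all sites whose tree path to the origin avoids its boundary (see also [PKI]). Second, the two trees which encode a wave can be joined at a place where such a path meets the boundary. In [BR] these places are then counted by electrical and Beurling estimates for the square lattice. We have no such estimates for maps. Moreover, the marked vertices of [BR] must be chosen independently of the spanning tree, so the bijective encoding of the map cannot locate them. We replace them by a test function of the size of the wave, and we join the two trees at the first or last possible place along the contour. This reduces the problem to a renewal equation for a word of random parentheses.

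Section 2 contains the facts about finite sandpiles that we need, and an inequality valid on any finite graph. The maps and the results are described in Section 3, and the results are proved in Section 4.

## 2 Sandpiles on Finite Graphs

The facts recalled without proof in this section can be found in the survey [Ja].

### 2.1 Recurrent Configurations

Let $G$ be a finite connected multigraph with vertex set $V\cup\{s\}$, where $s$ is the *sink*. Loops play no role in the dynamics. We write $\deg_A(x)$ for the number of non-loop edges from $x$ to $A$, and $\deg(x)$ for the number of all non-loop edges at $x$.

A configuration $\eta:V\to\{0,1,\dots\}$ is *stable* if $\eta(x)<\deg(x)$ for all $x$. An unstable site *topples* by sending one grain along each of its non-loop edges, and grains reaching $s$ are lost. The operator $a_x$ adds a grain at $x$ and stabilizes. Neither the result nor the toppling numbers depend on the order of the topplings.

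A nonempty set $F\subset V$ is *forbidden* if $\eta(x)<\deg_F(x)$ for all $x\in F$. A stable configuration without forbidden sets is *recurrent*. Equivalently, starting from the sink, all sites can be *burnt* one by one, where a site may burn once its height is at least its number of edges to the other unburnt vertices.

The number of recurrent configurations is the number $\tau(G)$ of spanning trees [MD]. Both numbers are zero for a disconnected graph. Each $a_x$ permutes the recurrent configurations, so the uniform measure $\mu_G$ on them is stationary.

### 2.2 Waves

Fix $o\in V$ and add a grain there. Let $S$ be the total number of topplings. As long as $o$ is unstable, topple it once and then stabilize all other sites. No site topples twice in such a round, and the connected set of sites which do topple is called a *wave* [IKP]. We denote the waves by $W_1,\dots,W_J$ and put $W_{J+1}=\emptyset$.

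The following lemma is known [IKP, JR, BHJ].

**Lemma 2.1** *For $\eta$ recurrent and $1\le j\le J(\eta)$, let $\xi$ be the configuration on $V\setminus\{o\}$ just before the $j$-th wave. Then $(\eta,j)\mapsto\xi$ is a bijection onto the recurrent configurations of the graph $G'$ obtained by merging $o$ with $s$.*

**Proof:** Additions and topplings create no forbidden set, so $\xi$ is recurrent on $G'$. Before each wave the height at $o$ is exactly $\deg(o)$. Hence $\xi$ determines $a_o\eta$, and therefore $\eta$. It also determines $j$, because the toppling matrix $\Delta$ is invertible. Finally, Dhar's formula and the matrix-tree theorem give $\sum_\eta J(\eta)=\tau(G)\Delta^{-1}_{o,o}=\tau(G')$. ∎

### 2.3 Subtrees and Cores

For $W\subset V$, let $\partial W$ be the set of sites of $W$ with a neighbor outside $W$, possibly $s$. We write $\#W$ for the number of sites of $W$, and $|W|\ge \#W$ for the number of half-edges at these sites, loops included.

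By a *subtree* we mean a finite tree $t$ in $G$ which contains $o$ but not $s$. We also write $t$ for its vertex set. The *core* $t^\circ$ is the set of vertices whose path to $o$ in $t$, endpoints included, avoids $\partial t$. Put
$$
\omega_G(t)=\frac{\tau(G-t)}{\tau(G)},
$$
where $G-t$ is $G$ without the vertices of $t$.

Let $T$ be a uniform spanning tree of $G$. For an edge $e$ from $t$ to its complement, let $D(t,e)$ be the event that the edges of $T$ touching $t$ are exactly $e$ and the edges of $t$. For every such $e$,
$$
\omega_G(t)=\mathbb P\big(D(t,e)\big). \tag{1}
$$

Let $o=x_0,x_1,\dots$ be the path of $T$ from $o$ to $s$. For $x_k\ne s$, let $t_k$ be the component of $o$ after the edge $x_kx_{k+1}$ is removed from $T$. Then $D(t,e)$ says that $t=t_k$ and $e=x_kx_{k+1}$ for some $k$.

**Lemma 2.2** *There are sets $C_j\subset W_j\cap W_{j+1}$ such that, for every function $f$ of two sets,*
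$$
\int\sum_{j=1}^{J}f(W_j,C_j)\,d\mu_G=\sum_t\omega_G(t)\,f(t,t^\circ).
$$
*Moreover $j=J$ if and only if $o\in\partial W_j$.*

**Proof:** We burn in stages, as in [JW, BR]. Fix $W\ni o$, and for $x\in W$ let $b(x)$ be the number of edges from $x$ to the complement of $W$. A wave equal to $W$ lowers the height at $x\in W$ by $b(x)$. Taking $x=o$ gives the last assertion.

A configuration $\xi$ is recurrent on $G'$ and produces the wave $W$ if and only if the following two conditions hold.

1. The configuration $\zeta=\xi-b$ on $W\setminus\{o\}$ is recurrent on the induced graph $G[W]$ with sink $o$.
2. The restriction of $\xi$ to $V\setminus W$ is recurrent on $G-W$.

Indeed, condition 1 says that $W$ can be toppled starting from $o$, which also prevents a forbidden set from meeting $W$. Stability in condition 2 says that the wave goes no further. Condition 2 leaves $\tau(G-W)$ choices, independently of $\zeta$.

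If $o\in\partial W$, put $C_j=\emptyset$. There are $\tau(G[W])$ choices of $\zeta$, and all spanning trees of $G[W]$ have empty core.

Otherwise, let $C_j$ be the set burnt from $o$ in $(G[W],\zeta)$ when the sites of $\partial W$ are not allowed to burn. After the wave the heights on $W\setminus\{o\}$ are $\zeta$, and on $W\setminus\partial W$ the burning rule is the toppling rule. Thus $C_j\subset W_{j+1}$.

Given $C$ with $o\in C\subset W\setminus\partial W$, form a graph $H$ from $G[W]$ by deleting the edges between $C$ and $W\setminus(C\cup\partial W)$, and then contracting $C$ to a sink. The configuration $\zeta$ is recurrent with $C_j=C$ exactly when $C$ burns from $o$ and $\zeta|_{W\setminus C}$ is recurrent on $H$. This gives $\tau(G[C])\tau(H)$ choices. A spanning tree of $G[W]$ has core $C$ exactly when it restricts to a spanning tree of $G[C]$ and all its edges leaving $C$ end in $\partial W$. This gives the same number. Lemma 2.1 completes the proof. ∎

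### 2.4 A Bound on the Avalanche Size

For an integer $m\geq2$ put
$$
g_m(t)=\frac{\min(|t|,m)-\min(|t^\circ|,m)}{m}\in[0,1].
$$

**Proposition 2.1**
$$
\mu_G(S\geq m^3)\leq\frac1m+\sum_t\omega_G(t)\,g_m(t).
$$

**Proof:** Let $\phi(W)=\min(|W|,m)/m$. If $|W_i|\geq m$ for some $i$, then
$$
1=\sum_{j=i}^J\big(\phi(W_j)-\phi(W_{j+1})\big)\leq\sum_{j=1}^J\big(\phi(W_j)-\phi(C_j)\big).
$$
By Lemma 2.2, this has probability at most $\sum_t\omega_G(t)g_m(t)$.

On the complementary event, $S\le m\,\#\{j\le J:|W_j|<m\}$. The mean of the right hand side is $m\sum_{|t|<m}\omega_G(t)$. By (1), the last sum is at most the mean number of $k$ with $|t_k|<m$, which is at most $m$. Markov's inequality gives the term $1/m$. ∎

## 3 Main results

### 3.1 The random maps

A *planar map* is a connected multigraph embedded in the sphere, up to orientation preserving homeomorphism. Our maps are rooted at a half-edge $h_0$, whose vertex is called $o$. Let $(M_N,T_N)$ be uniform among the pairs made of a rooted map and one of its spanning trees, in one of the following ensembles.

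- **(U)** All maps with $N$ edges.
- **(R)** All $d$-regular maps with $N$ vertices, where $d\geq3$ is fixed and $dN$ is even.

The constants $c,C>0$ depend only on the ensemble and may change from line to line. The next proposition collects known facts in case (U) [Sh, Ch], and is standard in case (R).

**Proposition 3.1** *The pairs $(M_N,T_N)$ converge locally in law to a pair $(M,T)$. Almost surely $M$ is infinite, locally finite and recurrent, and $T$ has one end. Given $M$, the tree $T$ is the wired uniform spanning tree of $M$.*

We write $\mathbb P$ and $\mathbb E$ for the law of the maps and trees and its expectation. For a finite set $V$ of vertices of $M$, let $G_V$ be obtained by merging all other vertices into a sink. Járai and Werning [JW] proved that if all components of the wired uniform spanning forest of a graph have one end, then $\mu_{G_V}$ has a weak limit as $V$ increases to the whole graph, independent of the exhaustion. Thus almost every $M$ carries a stationary sandpile measure $\mu_M$.

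Let $S_x$ be the number of topplings caused by adding a grain at $x$, with $S_x=\infty$ if no finite sequence of topplings stabilizes the configuration. As before, $S=S_o$.

### 3.2 Avalanches

**Theorem 3.1** *In both ensembles, for all $n\geq2$,*
$$
\frac{c}{\sqrt n}\leq\mathbb E\,\mu_M(S\geq n)\leq\frac{C}{\log n}.
$$
*For almost every $M$, we have $\mu_M(S_x<\infty\text{ for all }x)=1$.*

The upper bound also holds for large finite maps.

**Theorem 3.2** *Let the sink of $M_N$ be a uniformly chosen vertex, and put $S=0$ if it is $o$. Then for all $n\ge 2$,*
$$
\limsup_{N\to\infty}\mathbb E\,\mu_{M_N}(S\geq n)\leq\frac{C}{\log n}.
$$

By Theorem 3.1 an avalanche on $M$ has a last wave $W_{\rm last}$. We take it to be empty if nothing topples.

**Theorem 3.3** *For all $n\geq1$,*
$$
c\,n^{-1/2}\leq\mathbb E\,\mu_M(\#W_{\rm last}\geq n)\leq C\,n^{-1/2}.
$$

**Remarks.**

1. Recurrence and one-endedness alone do not imply finiteness. On the graph $T$ itself, the stationary configuration is the maximal one and every avalanche is infinite.
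2. The KPZ relation for these ensembles is $x=(\delta^2+\delta)/2$. It turns the exponent $\delta=1/2$ of Theorem 3.3 into $x=3/8$, the value obtained in [DM] for the last wave on $\mathbb Z^2$.
3. We do not determine the true order of the tail in Theorem 3.1, and we obtain no power law upper bound. The proof uses the spanning tree weight and does not apply to uniform maps.

### 3.3 Addition operators

**Proposition 3.2** *For almost every $M$, the operators $a_x$ are defined $\mu_M$-almost everywhere, preserve $\mu_M$, and commute.*

## 4 Proofs

By Proposition 2.1, we have to show that a large subtree rarely loses much of its size when it is replaced by its core. Formula (1) lets us choose the edge $e$ separately for each half-edge that is lost. We choose it so that one whole side of the path $x_1,\dots,x_k$ sends no edge out of $t_k$. This has probability $O(1/\log k)$.

### 4.1 Spine decomposition

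Let $t$ be a tree in a map. The *tour* of $t$ visits the half-edges at the vertices of $t$ as follows [Be]. If the current half-edge belongs to an edge of $t$, cross that edge and take the next half-edge around the new vertex. Otherwise take the next half-edge around the current vertex. For finite $t$ this is a cyclic order on all $|t|$ half-edges. For a one-ended tree it is a two-sided infinite sequence.

Cut each edge outside the spanning tree into two *stubs*. Along the tour, the stubs are paired like parentheses. The plane tree with its stubs, together with this non-crossing pairing, determines the map, and every non-crossing pairing is allowed. This is Mullin's bijection [Mu, Be].

A *bush* is the following random object attached to a vertex. With probability $1-\theta$ it is a single stub. With probability $\theta$ it is an edge to a new vertex, which carries an ordered list of $K$ independent bushes. The parameters are
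$$
\text{(U)}\quad\theta=\tfrac13,\quad \mathbb P(K=j)=\tfrac14\left(\tfrac34\right)^j\ (j\ge0),
\qquad\qquad
\text{(R)}\quad\theta=\tfrac1{d-1},\quad K=d-1 .
$$
In both cases $\theta\,\mathbb EK=1$. By the classical estimate for the total progeny of a critical branching process with finite positive variance, the number $|B|$ of half-edges of a bush satisfies
$$
c\,n^{-1/2}\leq\mathbb P(|B|\geq n)\leq C\,n^{-1/2},\qquad\mathbb E\min(|B|,n)\leq C\sqrt n. \tag{2}
$$
The same bounds hold for its number of vertices.

Let $o=x_0,x_1,\dots$ be the infinite ray of $T$, and define $t_k$ as in Section 2.3. Let $e_k^+$ and $e_k^-$ be the half-edges at $x_k$ that lead along the ray to $x_{k+1}$ and $x_{k-1}$. The tour of $T$ reads
$$
\dots,\ L_2,\ e_2^-,\ L_1,\ e_1^-,\ P,\ R_1,\ e_1^+,\ R_2,\ e_2^+,\ \dots \tag{3}
$$
Here $P$ lists the half-edges at the vertices of $t_0$. It contains $h_0$ and ends with $e_0^+$. The blocks $L_k$ and $R_k$ list the half-edges of the bushes on the two sides of $x_k$. A stub is *opening* if its partner comes later in (3), and *closing* otherwise.

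The law of $(M,T)$ is described as follows.

- **(a)** The pairs $(L_k,R_k)$, $k\geq1$, are i.i.d. and independent of $P$.
- **(b)** In case (U), the numbers of bushes in $L_k$ and $R_k$ are independent copies of $K$, and the number of bushes at $o$ is the sum of two such copies. In case (R), the numbers are $j$ and $d-2-j$ with $j$ uniform on $\{0,\dots,d-2\}$, and $o$ carries $d-1$ bushes. Given these numbers, the bushes are i.i.d.
- **(c)** Given the tree with its stubs, each stub is independently opening or closing with probability $1/2$.

**Proof of Proposition 3.1 and of (a)–(c):** In case (U), the local convergence and the recurrence are proved in [Sh, Ch]. The limit is encoded by a two-sided i.i.d. word in four equally likely letters: a tree step away from infinity, a tree step towards infinity, an opening stub and a closing stub. Cutting this word at the steps along the ray gives (a)–(c).

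In case (R), the number of stubs is always $(d-2)N+2$. The tree with its stubs and the pairing are therefore independent and uniform. The tree consists of $d$ bushes at $o$, conditioned on a total of $N$ vertices. By the local limit theorem for conditioned Galton–Watson trees [Jn], it converges to the one-ended tree described in (a) and (b). Read from the stub opposite to the root, the pairing is a uniform word of balanced parentheses. In a bounded window around its middle, the letters are asymptotically independent and fair. In the limiting word every letter is matched at a finite distance. Hence the maps converge locally and (c) holds. Recurrence follows from [BS], since the degrees are bounded.

In both cases, the conditional probability given $M_N$ of an increasing cylinder event for $T_N$ lies between its probabilities for the wired and the free spanning tree of a large ball around $o$. On a recurrent graph these two bounds have the same limit as the ball grows [BLPS]. This identifies the law of $T$ given $M$. ∎

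Put $A_k=|R_1|+\dots+|R_k|$, with $A_0=0$. By (b), (2) and the subadditivity of $\min(\cdot,m)$,
$$
\mathbb E\min(|P|,m),\quad
\mathbb E\big[\min(|L_k|,m)\,\big|\,R_k\big],\quad
\mathbb E\big[\min(|R_k|,m)\,\big|\,L_k\big]\ \leq\ C\sqrt m. \tag{4}
$$
The conditioning includes the types of the stubs. Since $\mathbb P(|R_1|\geq m)\geq c/\sqrt m$, we also have
$$
\mathbb P(A_k<m)\leq e^{-ck/\sqrt m}. \tag{5}
$$

### 4.2 A renewal estimate

For $1\le i\leq k$, call $i$ *free up to $k$* if the first bush of $R_i$ is a single opening stub whose partner is not in $R_i,\dots,R_k$. This stub is then attached to $x_i$, and its edge leaves $t_k$. Let $q_k$ be the probability that no $i\in\{1,\dots,k\}$ is free up to $k$, and put $q_0=1$.

**Lemma 4.1** *For $k\geq1$, we have $q_k\leq C/\log(k+1)$.*

**Proof:** Let $r_k$ be the probability that $1$ is free up to $k$, and put $r_0=1$.

With probability at least $c$, the first bush of $R_1$ is a stub. Given this, the mean number of bushes in $R_1,\dots,R_k$ is at most $Ck$. By (2) and Markov's inequality, the conditional probability of $A_k\geq\lambda k^2$ is at most $C/\sqrt\lambda$. Fix $\lambda$ so that this is at most $1/2$. By (c), an opening stub stays unmatched through $\lambda k^2$ further stubs with the probability that a simple random walk stays nonnegative for that many steps. Hence
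$$
r_k\geq c/k .
$$

Suppose that $i$ is free up to $k$. A stub which is still open before $R_i$ cannot be closed until the first stub of $R_i$ is closed. So an index $i'<i$ is free up to $k$ if and only if it is free up to $i-1$. Decomposing according to the smallest free index and using (a), we get
$$
1=q_k+\sum_{i=1}^kq_{i-1}\,r_{k-i+1}.
$$

Whether one of the last $j$ indices is free up to $k$ depends only on the last $j$ blocks. Thus $q_k\leq q_j$ for $j\leq k$, and
$$
1\geq q_k\sum_{j=0}^kr_j\geq c\,q_k\log(k+1).\qquad ∎
$$

Let $F_k^R$ be the event that no stub of $R_1,\dots,R_k$ attached to one of $x_1,\dots,x_k$ belongs to an edge leaving $t_k$. Define $F_k^L$ in the same way with $L_1,\dots,L_k$.

On $F^R_k$, no index $i>\lfloor k/2\rfloor$ is free up to $k$. Therefore $F_k^R$ is contained in an event of probability $q_{\lceil k/2\rceil}$ which depends only on the blocks $R_i$ with $\lfloor k/2\rfloor<i\leq k$. The same holds for $F_k^L$ and the blocks $L_i$, by reflecting the tree and exchanging opening and closing stubs.

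### 4.3 Choice of the joining edge

For a finite subtree $t\ni o$ of $M$, put $\omega(t)=\mathbb P(D(t,e)\mid M)$. The event $D(t,e)$ is a cylinder event, so $\omega(t)=\lim_V\omega_{G_V}(t)$ by (1). In particular $\omega(t)$ does not depend on the edge $e$ leaving $t$.

**Lemma 4.2** *For $m\geq2$,*
$$
\mathbb E\sum_t\omega(t)\,g_m(t)\leq\frac{C}{\log m}.
$$

**Proof:** Number the half-edges of the tour of $t$ as $h_0,h_1,\dots,h_{|t|-1}$. Call $h_j$ *lost* if $j<m$ and its vertex is not in $t^\circ$. Among the first $\min(|t|,m)$ half-edges, those which are not lost belong to the core. Hence
$$
m\,g_m(t)\leq\#\{\text{lost half-edges of }t\}. \tag{6}
$$

Let $h_j$ be lost. A *contact* is a half-edge which leads out of $t$ and is attached to the path of $t$ from $o$ to the vertex of $h_j$. By the definition of the core there is at least one contact. We select one, called $e(t,h_j)$, by the following rule.

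- **Case 1.** If some contact has number at most $j$, take the first contact.
- **Case 2.** Otherwise take the last contact.

The rule uses only $M$, $t$ and $h_j$, so we may compute $\omega(t)$ with the edge of $e(t,h_j)$. By (6),
$$
m\sum_t\omega(t)g_m(t)\leq\sum_t\sum_{h\text{ lost}}\mathbb P\big(D(t,e(t,h))\mid M\big)=\sum_{k\geq0}\mathbb E[Z_k\mid M], \tag{7}
$$
where $Z_k$ is the number of lost half-edges $h$ of $t_k$ with $e(t_k,h)=e_k^+$.

We have $Z_0\leq\min(|P|,m)$, so $\mathbb EZ_0\leq C\sqrt m$ by (4).

Now let $k\geq1$. By (3), the tour of $t_k$ started at $h_0$ reads
$$
(\text{end of }P),\ R_1,\ e_1^+,\ \dots,\ R_k,\ e_k^+,\ L_k,\ e_k^-,\ \dots,\ L_1,\ e_1^-,\ (\text{beginning of }P).
$$
Suppose that $h$ is counted in $Z_k$. Since $e_k^+$ is a contact, the path from $o$ to the vertex of $h$ contains $x_0,\dots,x_k$. This has two consequences. First, $h$ lies in the segment $R_k,e_k^+,L_k,e_k^-$ of the tour. As its number is less than $m$, we get $A_{k-1}<m$. Second, every half-edge at $x_1,\dots,x_k$ which leads out of $t_k$ is a contact.

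In Case 1, no contact precedes $e_k^+$, so $F_k^R$ holds. Also $h$ does not precede $e_k^+$, so it is $e_k^+$, $e_k^-$ or an element of $L_k$.

In Case 2, no contact follows $e_k^+$, so $F_k^L$ holds. Also $h$ precedes $e_k^+$, so it is an element of $R_k$.

There are at most $m$ lost half-edges. Therefore
$$
Z_k\leq \mathbf 1\{A_{k-1}<m\}\Big(\mathbf 1_{F_k^R}\min(|L_k|+2,m)+\mathbf 1_{F_k^L}\min(|R_k|,m)\Big).
$$

We replace $A_{k-1}$ by $A_{\lfloor k/2\rfloor}$, which is not larger. We also replace $F_k^R$ and $F_k^L$ by the larger events described at the end of Section 4.2. By (a), the first $\lfloor k/2\rfloor$ pairs of blocks are independent of the others. Then (4), (5) and Lemma 4.1 give
$$
\mathbb EZ_k\leq C\sqrt m\;\frac{e^{-ck/\sqrt m}}{\log(k+1)} .
$$

The terms with $k\leq m^{1/4}$ sum to at most $Cm^{3/4}$. The remaining terms sum to at most $Cm/\log m$. Inserting these bounds in (7) proves the lemma. ∎

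### 4.4 Infinite volume limit

The sum in Proposition 2.1 contains subtrees comparable in size to the whole volume. We check that they do not contribute in the limit.

**Lemma 4.3** *For almost every $M$,*
$$
\lim_{V\uparrow M}\sum_t\omega_{G_V}(t)g_m(t)=\sum_t\omega(t)g_m(t).
$$
*With a uniformly chosen sink, we also have*
$$
\lim_{N\to\infty}\mathbb E\sum_t\omega_{M_N}(t)g_m(t)=\mathbb E\sum_t\omega(t)g_m(t).
$$

**Proof:** If $g_m(t)>0$, then $|t^\circ|<m$. Hence some vertex of $\partial t$ is at distance less than $m$ from $o$ in $t$. Let $e(t)$ be the first half-edge of the tour which leads out of $t$ from such a vertex. By (1), each of the sums over $t$ in the statement is the mean, over the spanning tree, of
$$
\Psi=\sum_{k<m}g_m(t_k)\,\mathbf 1\{e(t_k)=e_k^+\}.
$$
In a finite graph the sum stops when the path reaches the sink.

We have $0\leq\Psi\leq m$. In $(M,T)$ the subtree $t_m$ is almost surely finite. The value of $\Psi$ is the same for every map and spanning tree which agree with $(M,T)$ on a neighborhood of $t_m$ and have their sink outside this neighborhood. The uniform sink of $M_N$ lies outside any fixed ball around $o$ with probability tending to one. Both limits therefore follow from weak convergence. ∎

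**Proof of Theorem 3.2 and of the upper bound in Theorem 3.1:** The event $\{S<n\}$ depends only on the heights within distance $n$ of $o$. It is the same event in $M$ and in all large $G_V$. By Proposition 2.1 and Lemmas 4.2 and 4.3,
$$
\mathbb E\,\mu_M(S\geq m^3)\leq\frac1m+\frac C{\log m}.
$$
The same bound holds for $\limsup_N\mathbb E\,\mu_{M_N}(S\geq m^3)$. Take $m=\lfloor n^{1/3}\rfloor$, and enlarge $C$ to cover $n<8$.

Letting $n\to\infty$ shows that $\mu_M(S_o<\infty)=1$ almost surely. The law of $(M_N,T_N)$, and hence that of $(M,T)$, is unchanged when the root is moved one step along the tour. The tour visits every vertex, and $\mu_M$ does not depend on the root. So the same conclusion holds at every vertex. ∎

**Proof of Theorem 3.3 and of the lower bound in Theorem 3.1:** Let $W$ be a finite set with $o\in\partial W$. By Lemma 2.2, $\mu_{G_V}(W_{\rm last}=W)$ is the sum of $\omega_{G_V}(t)$ over the subtrees with vertex set $W$, as in [BHJ]. On $\{S<n\}$ the waves in $M$ and in a large $G_V$ coincide. Since $S$ is finite, the identity passes to the limit.

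Summing $D(t,e)$ over the edges $e$ which leave $t$ at $o$, we obtain
$$
\mathbb E\,\mu_M(\#W_{\rm last}\geq n)=\mathbb E\Big[\frac{\mathbf 1\{\#t_0\geq n\}}{b}\Big],
$$
where $b\geq1$ is the number of edges from $o$ to the complement of $t_0$.

The upper bound follows from (4) and Markov's inequality.

For the lower bound, fix $j\geq1$ such that $o$ carries exactly $j$ bushes with positive probability. On this event $b\leq j+1$. By (2), the first bush then has at least $n$ vertices with conditional probability at least $c\,n^{-1/2}$. Finally, $S\geq\#W_{\rm last}$. ∎

**Proof of Proposition 3.2:** We use the approximation argument of [MRS]. Let $f$ be a function of finitely many heights, and write $a_{x,V}$ for the addition operator of $G_V$. On the cylinder event $\{S_x<n\}$, the function $f\circ a_x$ depends on finitely many heights and equals $f\circ a_{x,V}$ for large $V$. Since $a_{x,V}$ preserves $\mu_{G_V}$, letting $V\uparrow M$ gives
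$$
\Big|\int f\,d\mu_M-\int_{\{S_x<n\}}f\circ a_x\,d\mu_M\Big|\leq\|f\|_\infty\,\mu_M(S_x\geq n).
$$
By Theorem 3.1 the right hand side tends to zero, so $a_x$ preserves $\mu_M$.

It follows that $a_xa_y\eta$ and $a_ya_x\eta$ are defined almost surely. Both are obtained by stabilizing $\eta$ with one grain added at $x$ and one at $y$, so they are equal. ∎
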